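\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\kk{\Bbbk}
\newcommand\fg{\mathfrak{g}}
\newcommand\bF{\mathbf{F}}
\newcommand\Fcat{\mathcal{F}}
\newcommand\Mcat{\mathcal{M}}
\newcommand\St{\Sigma_{\mathrm t}}
\newcommand\Sf{\Sigma_{\mathrm f}}
\newcommand\Sc{\Sigma_{\mathrm c}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\wt}{wt}

\tikzset{wipe/.style={white,line width=3pt}}
\newcommand\dia[1]{\,\begin{tikzpicture}[baseline=-0.5ex,scale=0.22]#1\end{tikzpicture}\,}
\newcommand\dT{\dia{\draw (-1,-1)--(0,0)--(1,-1) (0,0)--(0,1);}}
\newcommand\dY{\dia{\draw (-1,1)--(0,0)--(1,1) (0,0)--(0,-1);}}
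\newcommand\dR{\dia{\draw (1,-1)--(-1,1);\draw[wipe] (-1,-1)--(1,1);\draw (-1,-1)--(1,1);}}
\newcommand\dRi{\dia{\draw (-1,-1)--(1,1);\draw[wipe] (1,-1)--(-1,1);\draw (1,-1)--(-1,1);}}
\newcommand\dC{\dia{\draw (-0.8,0.8)--(-0.8,0) arc(180:360:0.8)--(0.8,0.8);}}
\newcommand\dD{\dia{\draw (-0.8,-0.8)--(-0.8,0) arc(180:0:0.8)--(0.8,-0.8);}}
\newcommand\dQ{\dia{\draw (-0.8,1.2) arc(180:360:0.8);\draw (-0.8,-1.2) arc(180:0:0.8);}}
\newcommand\dI{\dia{\draw (-0.9,1.2)--(0,0.5)--(0.9,1.2) (-0.9,-1.2)--(0,-0.5)--(0.9,-1.2) (0,0.5)--(0,-0.5);}}
\newcommand\dH{\dia{\draw (-1.2,1)--(-0.5,0)--(-1.2,-1) (1.2,1)--(0.5,0)--(1.2,-1) (-0.5,0)--(0.5,0);}}
\newcommand\disc[2]{\,\begin{tikzpicture}[baseline=-0.5ex,scale=0.42,rotate=#1]\draw[gray,densely dotted] (0,0) circle (1);#2\end{tikzpicture}\,}
\newcommand\dP{\disc{0}{\foreach \x in {18,90,162,234,306} \draw (\x:1)--(\x:0.55)--(\x+72:0.55);}}
\newcommand\dtree[1]{\disc{#1}{\draw (90:1)--(0,0.1) (162:1)--(198:0.45)--(234:1) (18:1)--(-18:0.45)--(-54:1) (198:0.45)--(0,0.1)--(-18:0.45);}}
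\newcommand\dfor[1]{\disc{#1}{\draw (90:1)--(0,0.1) (162:1)--(0,0.1)--(18:1) (234:1) to[out=54,in=126] (306:1);}}
\newcommand\dcr[1]{\disc{#1}{\draw (90:1)--(0,-0.35) (234:1)--(0,-0.35)--(306:1);\draw[wipe] (-0.3,0.31)--(0.3,0.31);\draw (162:1)--(18:1);}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\setenumerate[1]{label=(\alph*)}

\begin{document}

\title{Quantum $F_4$ diagrammatics from highest and lowest weight vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Savage and Westbury constructed a full functor from a category of trivalent string diagrams to the category of modules over the quantized enveloping algebra of type $F_4$.  We give a short proof of their theorem.  It works directly over $\mathbb{Q}(q)$, and needs no classical invariant theory, no Albert algebra, and no computer calculation.
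\end{abstract}

\subjclass[2020]{18M15, 18M30, 17B25, 17B37}
\keywords{String diagram, quantized enveloping algebra, $F_4$, first fundamental theorem, $R$-matrix}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given a module $V$ over a quantized enveloping algebra, one would like to draw every intertwiner between tensor powers of $V$ as a linear combination of string diagrams, and to calculate with these diagrams by local rules.  Formally, one asks for a monoidal category given by generators and relations, and a full monoidal functor from it to the module category.  There are then two things to prove.  The relations must hold among the chosen intertwiners, and these intertwiners must generate all others.  The second statement is a \emph{first fundamental theorem} of invariant theory.

For the categories generated by the fundamental modules, complete presentations were found in rank two by Kuperberg \cite{Kup96}, and in types $A$, $C$, and $B$ in \cite{CKM14}, \cite{BERT21}, and \cite{BER26}, respectively.  In type $F_4$, the natural choice for $V$ is the simple module of dimension $26$.  Its classical invariant tensors were studied diagrammatically in \cite[Ch.~19]{Cvi08}, and a full functor at $q=1$ was obtained by Gandhi, Savage, and Zainoulline \cite{GSZ21}.  Savage and Westbury \cite{SW22} then defined a quantum diagrammatic category $\Fcat_q$.  Their main result, \cite[Th.~6.7]{SW22}, is that there is a full monoidal functor
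\[
    \bF_q \colon \Fcat_q \to \Mcat_q
\]
sending the generating object to $V$.  Here $\Mcat_q$ is the category of finite-dimensional type $1$ modules over the quantized enveloping algebra $U_q$ of type $F_4$.

The proof in \cite{SW22} is by deformation.  It builds forms of $U_q$, of its modules, and of the functor over the local ring at $q=1$.  It then imports from \cite{GSZ21} two linear independence statements and the classical fullness theorem.  The latter rests on Tannaka--Krein duality and on the description of $F_4$ as the automorphism group of the Albert algebra.  The coefficients in the relations are computed with SageMath.  We know of no other proof in the literature.

The purpose of this paper is to prove the same theorem (Theorem~\ref{main}) without any of these ingredients.  We use four standard facts about quantum groups, none special to type $F_4$, together with the weights of $V$ and the decomposition of $V \otimes V$.  These are all stated in Section~\ref{sec:F4}.

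The main new point is the proof of fullness, in Section~\ref{sec:functor}.  We fix four highest weight vectors and four lowest weight vectors in small tensor powers of $V$.  The braiding permutes such vectors up to scalars.  It follows that the invariant part of any tensor product of them is given by a single Cartan projector, and hence by diagrams.  Now consider the vectors of $V$ that can be obtained by applying diagrams to these tensor products.  The Chevalley generators are matrix coefficients of the braiding, and we use this to show that every vector of $V$ is obtained.  So is, therefore, every vector of $V^{\otimes n}$, and taking invariant parts finishes the proof.

The relations are verified in Sections~\ref{sec:2point} and~\ref{sec:pentagon}.  Those with four endpoints come down to a table of eigenvalues on three summands of $V \otimes V$.  For the pentagon we need neither the dimension of the space of diagrams with five endpoints nor any linear independence in it.  The pentagon reduces because a certain bilinear map on a two-dimensional space vanishes, and the equation for its coefficients factors.

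Several of the ingredients have earlier sources.  The operator of order three in Proposition~\ref{propcubic} is the one used by Morrison, Snyder, and Thurston \cite[\S3]{MST24}; it is also implicit in \cite[\S3]{SW22}.  From \cite[\S\S3--4]{SW22} we keep the ideas of deriving the triangle and square from the skein relation, and of finding the pentagon coefficients by merging two legs.  That $V$ does not occur in the tensor square of the adjoint module was used in \cite{GSZ21} to single out the dimension $26$.  Separating summands by Casimir eigenvalues is a standard method \cite{LR97}.  It underlies the proofs of first fundamental theorems at generic $q$ in \cite{Wen03,MW16}, which proceed by analyzing braid matrices in path bases.  Tensor products of a highest and a lowest weight vector are familiar from \cite{PRV67} and \cite[Part~IV]{Lus10}, and the recovery of $U_q$ from its $R$-matrix goes back to \cite{RTF90}.

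\subsection*{Computations}

All calculations are done by hand and appear in the text.

\section{The diagrammatic category\label{sec:def}}

In this section we recall the category $\Fcat_q$ and record some identities among its parameters.  The ground field is $\kk = \mathbb{Q}(q)$.  Put $[n] = (q^n-q^{-n})/(q-q^{-1})$ and $\{n\} = q^n+q^{-n}$, and let
\[
    s = \{2\} = \frac{[4]}{[2]},\quad
    \eta = \frac{\{6\}}{s},\quad
    \delta = \frac{[3][8][13][18]}{[4][6][9]},\quad
    \phi = \frac{[2][7][12]}{[4][6]},\quad
    z = \frac{q^{-4}-q^4}{[3]}.
\]
Juxtaposition denotes composition, diagrams are read upwards, and a scalar stands for that multiple of an identity morphism.  For a diagram $f$, we write $f_i$ for $f$ with $i-1$ identity strands on its left, and as many on its right as the context requires.

\begin{defin}[{\cite[Def.~2.8]{SW22}}] \label{Fdef}
    The strict $\kk$-linear monoidal category $\Fcat_q$ has one generating object $\mathsf{X}$ and the generating morphisms
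    \[
        T = \dT,\qquad R = \dR,\qquad R^{-1} = \dRi,\qquad C = \dC,\qquad D = \dD.
    \]
    To state the relations, put
    \begin{gather*}
        Y = T_2C_1 = \dY,\qquad Q = CD = \dQ,\qquad I = YT = \dI, \\
        H = T_1Y_2 = \dH,\qquad P = H_1Y_2H = \dP.
    \end{gather*}
    Here a morphism $\mathsf{X}^{\otimes 2} \to \mathsf{X}^{\otimes 3}$ is drawn in a disc, with the two lowest endpoints as inputs.  Define the sums of trees, forests, and crossed forests
    \begin{align*}
        \St &= \underset{H_1Y_2}{\dtree{0}} + \underset{Y_1I}{\dtree{-72}} + \underset{Y_2H}{\dtree{-144}} + \underset{Y_1H}{\dtree{-216}} + \underset{Y_2I}{\dtree{-288}},
        \\
        \Sf &= \underset{Y_1Q}{\dfor{0}} + \underset{Y_2}{\dfor{-72}} + \underset{C_1T}{\dfor{-144}} + \underset{C_2T}{\dfor{-216}} + \underset{Y_1}{\dfor{-288}},
        \\
        \Sc &= \underset{R_1^{-1}C_2T}{\dcr{0}} + \underset{R_2^{-1}Y_1}{\dcr{-72}} + \underset{Y_1R}{\dcr{-144}} + \underset{Y_2R^{-1}}{\dcr{-216}} + \underset{R_1Y_2}{\dcr{-288}}.
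    \end{align*}
    The relations are
    \begin{gather}
        \label{dual}
        D_1C_2 = 1 = D_2C_1,\qquad T_2C_1 = T_1C_2,
        \\ \label{braid}
        \begin{gathered}
            R^{\pm1}R^{\mp1} = 1,\qquad R_1R_2R_1 = R_2R_1R_2, \\
            D_2R_1^{\pm1} = D_1R_2^{\mp1},\qquad T_2R_1R_2 = RT_1,\qquad R_2R_1Y_2 = Y_1R,
        \end{gathered}
        \\ \label{scalars}
        DR = q^{24}D,\qquad TR = q^{12}T,\qquad TY = \phi,\qquad DC = \delta,\qquad TC = 0,
        \\ \label{skein}
        R - R^{-1} = z(1 - Q + H - I),
        \\ \label{cubic}
        q^6\, T_1R_2Y_1 + q^{-2}H + q^2 I = s^{-1}(q^{-8} + q^8Q + R),
        \\ \label{square}
        s^2H^2 = [3](1+Q) + s^3(H+I) + q^{-6}s(1+H) + q^6s(Q+I) - [3](s^2-1)R,
        \\ \label{pent}
        P = -\St - \frac{[7]}{[4]^2}\Sf + \frac{[3]^2}{[4]^2}\Sc.
    \end{gather}
\end{defin}

Relation \eqref{square} is the square relation of \cite{SW22} multiplied by $s^2$, and simplified using $q^4+1 = q^2s$ and $[6]/[2] = s^2-1$.

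\begin{lem}
    We have
    \begin{gather}
        \label{iddelta}
        \phi = \eta[7],\qquad \delta + \{16\} = [23]+[3]+\{10\} = s\phi\{10\},
        \\ \label{idz}
        (s+1)z = -s(q^2-q^{-2}),\qquad ([7]+s)z = [3](s^2-1)z = -s(q^6-q^{-6}).
    \end{gather}
\end{lem}

\begin{proof}
    We use the rules $\{n\} = [2n]/[n] = [n+1]-[n-1]$ and $[a]\{b\} = [a+b]+[a-b]$.  They give $s\phi = [7]\{6\} = [13]+1$ and
    \[
        \delta = [13]\{4\}(\{6\}-1) = [13](\{10\}+\{2\}-\{4\}) = [13]\{10\} + \{10\} - \{16\},
    \]
    which proves \eqref{iddelta}.  For \eqref{idz}, use $[3] = s+1$, $[7] = s^3+s^2-2s-1$, and $q^6-q^{-6} = (q^2-q^{-2})(s^2-1)$.
\end{proof}

\section{The quantized enveloping algebra and the module $V$\label{sec:F4}}

In this section we list the results that we take from the literature, and use them to define the images of the generators of $\Fcat_q$.

Let $\fg$ be the simple Lie algebra of type $F_4$.  Its simple roots $\alpha_1,\dotsc,\alpha_4$ are numbered along the Dynkin diagram, with $\alpha_1,\alpha_2$ long, and short roots have square length $2$.  Let $\omega_i$ be the fundamental weights, $\rho$ their sum, and $c(\lambda) = (\lambda,\lambda+2\rho)$.  Weights are compared in the dominance order.  As in \cite{Jan96,Lus10,SW22}, the $\kk$-algebra $U_q$ has generators $E_i,F_i,K_i^{\pm1}$, with
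\[
    \Delta(E_i) = E_i \otimes 1 + K_i \otimes E_i,\qquad
    \Delta(F_i) = F_i \otimes K_i^{-1} + 1 \otimes F_i.
\]
All $\Hom$ and $\End$ spaces are taken in $\Mcat_q$.  We need the following general facts.

\begin{enumerate}[label=(Q\arabic*)]
    \item \label{Qss} The category $\Mcat_q$ is semisimple.  Its simple objects $L(\lambda)$, for $\lambda$ dominant integral, have only scalar endomorphisms, and have the same characters as the simple $\fg$-modules $L_{\mathbb C}(\lambda)$ \cite[Ch.~5]{Jan96}.  So, by \cite[Th.~2.1]{PRV67}, the multiplicity of $L(\lambda+\mu)$ in $L(\lambda) \otimes L(\omega)$ is
    \[
        \dim \big\{ v \in L_{\mathbb C}(\omega)_\mu : e_i^{(\lambda,\alpha_i^\vee)+1} v = 0 \text{ for all } i \big\},
    \]
    where the $e_i$ are the raising Chevalley generators of $\fg$.

    \item \label{QR} The category $\Mcat_q$ has a braiding, given on weight vectors by
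    \[
        R_{M,N}(x \otimes y) = q^{-(\wt x,\wt y)} \sum_{\nu \ge 0} \Theta_\nu (y \otimes x),\qquad \Theta_\nu \in U^-_{-\nu} \otimes U^+_\nu.
    \]
    Here $\Theta_0 = 1 \otimes 1$, and $\Theta_{\alpha_i}$ is a nonzero multiple of $F_i \otimes E_i$ \cite[Ch.~4, 32]{Lus10}.

    \item \label{Qtwist} It is a ribbon category.  The twist $\theta$ acts on $L(\lambda)$ by $q^{-c(\lambda)}$, and the categorical dimension of $M$ is $\sum_\mu q^{(2\rho,\mu)} \dim M_\mu$ \cite[Ch.~2]{BK01}.

    \item \label{Qsign} If $L(\omega)^{\otimes 2}$ is multiplicity free, the braiding acts on its summand $L(\nu)$ by $\pm q^{c(\omega)-c(\nu)/2}$.  The sign is $+$ or $-$ according as $L_{\mathbb C}(\nu)$ lies in the symmetric or the exterior square of $L_{\mathbb C}(\omega)$; see \cite{Res88} and \cite[\S2]{LR97}.
\end{enumerate}
The braiding in \ref{QR} is the one used in \cite{SW22}.  Many references use the reverse braiding, for which the exponents in the eigenvalues of \ref{Qtwist} and \ref{Qsign} are negated.

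Let $V = L(\omega_4)$.  Its weights are $0$, with multiplicity two, and the short roots, with multiplicity one.  Writing $abcd$ for $a\alpha_1+b\alpha_2+c\alpha_3+d\alpha_4$, the positive short roots are
\begin{equation} \label{roots}
    \begin{gathered}
        \mu_1 = 1232,\quad \mu_2 = 1231,\quad \mu_3 = 1221,\quad \mu_4 = 1121,\quad \mu_5 = 0121, \\
        1111,\quad 1110,\quad 0111,\quad 0110,\quad 0011,\quad 0010,\quad 0001.
    \end{gathered}
\end{equation}
Note that $\mu_k - \mu_{k+1} = \alpha_{5-k}$.  Put $\lambda_0 = 0$ and $\lambda_k = \mu_1 + \dotsb + \mu_k$ for $1 \le k \le 4$.  Since $\omega_1,\dotsc,\omega_4$ are $2342$, $3684$, $2463$, $1232$, we have
\begin{equation} \label{lambdas}
    \lambda_1 = \omega_4,\qquad \lambda_2 = \omega_3,\qquad \lambda_3 = \omega_2,\qquad \lambda_4 = \omega_1+\omega_3.
\end{equation}
These four weights are linearly independent.

The classical decompositions of the symmetric and exterior squares are $351 = 1+26+324$ and $325 = 273+52$; see \cite[Ch.~19]{Cvi08}.  So \ref{Qsign} gives the following eigenvalues of $R := R_{V,V}$ on the five summands of $V^{\otimes 2}$.
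\begin{equation} \label{tableR}
    \begin{array}{c|ccccc}
        & L(0) & V & L(2\omega_4) & L(\omega_3) & L(\omega_1) \\ \hline
        c & 0 & 24 & 52 & 48 & 36 \\
        R & q^{24} & q^{12} & q^{-2} & -1 & -q^6
    \end{array}
\end{equation}

\begin{lem} \label{mult}
    \begin{enumerate}
        \item \label{multa} For $1 \le k \le 4$, the module $L(\lambda_{k-1}) \otimes V$ contains $L(\lambda_k)$ exactly once, and the highest weights of all its summands are comparable with $\lambda_k$.
        \item \label{multb} The module $L(\omega_1) \otimes V$ contains neither $L(2\omega_4)$ nor $L(\omega_1)$.
    \end{enumerate}
\end{lem}

\begin{proof}
    We apply \ref{Qss}.  By \eqref{roots}, every weight of $V$ is comparable with $\mu_k$, and those above it are $\mu_1,\dotsc,\mu_{k-1}$.  So, for $2 \le k \le 4$, the only weight of the form $\mu_k + n\alpha_i$ with $n>0$ is $\mu_k + \alpha_{6-k}$.  As $\lambda_{k-1} = \omega_{6-k}$, part (a) follows, the case $k=1$ being trivial.

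    For (b), note first that $2\omega_4 - \omega_1 = 0122$ is not a weight of $V$.  Neither is $\alpha_1$.  So a vector of weight zero killed by $e_2,e_3,e_4$ is killed by all the $e_i$, and must be zero.
\end{proof}

\begin{prop} \label{basic}
    Let $T \colon V^{\otimes 2} \to V$ be any nonzero homomorphism.  There are unique homomorphisms $C \colon \kk \to V^{\otimes 2}$ and $D \colon V^{\otimes 2} \to \kk$ such that $T,R^{\pm1},C,D$ satisfy \eqref{dual}--\eqref{scalars}.
\end{prop}

\begin{proof}
    Up to a scalar, there is a unique nonzero $D$.  It identifies $V$ with its dual, and the equations $D_1C_2 = 1 = D_2C_1$ hold precisely when $C$ is the corresponding coevaluation.  Relations \eqref{braid} hold in any braided category, by naturality.  The first two relations in \eqref{scalars} follow from \eqref{tableR}, and the last from Schur's lemma.

    The categorical dimension of $V$ is $DR(\theta \otimes 1)C = DC$.  The values of $(2\rho,\mu)$ on the roots \eqref{roots} are $22,20,18,14,10,12,10,8,6,4,2,2$.  So \ref{Qtwist} and \eqref{iddelta} give $DC = [23]+[3]+\{10\}-\{16\} = \delta$.

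    The maps $DT_1$ and $DT_2$ are nonzero elements of the one-dimensional space $\Hom(V^{\otimes 3},\kk)$.  Precomposition with either $R_1$ or $R_2$ therefore acts on this space by $q^{12}$.  Hence
    \[
        q^{24}DT_1 = DRT_1 = DT_2R_1R_2 = q^{24}DT_2.
    \]
    The bijection $\Hom(V,V^{\otimes 2}) \to \Hom(V^{\otimes 2},V)$, $f \mapsto D_1f_2$, sends $T_2C_1$ to $T$, and it sends $T_1C_2$ to $D_1T_2C_3 = D_1T_1C_3 = T$.  Thus $Y = T_2C_1 = T_1C_2 \ne 0$.

    Finally, $TY$ is a nonzero scalar, since $V$ occurs once in $V^{\otimes 2}$.  Rescaling $D$ rescales $C$ and $Y$ inversely, so exactly one choice of $D$ gives $TY = \phi$.
\end{proof}

From now on we fix $T$, and all diagrams denote morphisms of $\Mcat_q$.  By \eqref{dual} and \eqref{braid}, vertices and crossings can be rotated using cups and caps.  So, as usual, isotopic diagrams give equal morphisms; see \cite[\S4]{Sel11}.

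\section{The 2-point relations\label{sec:2point}}

In this section we prove \eqref{skein}--\eqref{square}.  These are identities in the commutative algebra $A = \End(V^{\otimes 2}) \cong \kk^5$.

The elements $Q/\delta$ and $I/\phi$ are the projections onto $L(0)$ and $V$.  Let $J$ be the ideal that they span, and write $\equiv$ for congruence modulo $J$.  Thus $f \equiv g$ means that $f$ and $g$ agree on $L(2\omega_4)$, $L(\omega_3)$, and $L(\omega_1)$.  Since $R$ has distinct eigenvalues on these three summands,
\begin{equation} \label{basis}
    1,\ R,\ R^{-1},\ Q,\ I \quad \text{is a basis of } A.
\end{equation}

Naturality of the braiding gives
\begin{equation} \label{slide}
    R_2^{\pm1}Y_1 = R_1^{\mp1}Y_2R^{\pm1},
    \qquad \text{and so} \qquad
    T_1R_2^{\pm1}Y_1 = q^{\mp12}HR^{\pm1}.
\end{equation}
For $f \colon V^{\otimes 2} \to V^{\otimes n}$, let $\Rot(f) = D_1f_2C_3$.  This moves each endpoint of a diagram one step counterclockwise.  On $A$ it is a quarter turn.  It therefore fixes the square $H^2$, and interchanges $1$ with $Q$, $I$ with $H$, and $R$ with $R^{-1}$.  It also sends $HR$ to $T_1R_2^{-1}Y_1 = q^{12}HR^{-1}$.

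\begin{prop} \label{propcubic}
    Relation \eqref{cubic} holds.
\end{prop}

\begin{proof}
    The linear operator $\psi(f) = q^{-8}R\Rot(f)$ on $A$ has the two cycles
    \[
        q^{-8} \mapsto q^8Q \mapsto R \mapsto q^{-8},
        \qquad
        q^2I \mapsto q^{-6}HR \mapsto q^{-2}H \mapsto q^2I.
    \]
    Let $N = \Span(1,Q,R)$.  The minimal polynomial of $\psi$ at the class of $I$ in $A/N$ divides $x^3-1$, and has degree at most $\dim A/N = 2$.  Since $x^2+x+1$ is irreducible over $\kk$, this class is killed by $\psi-1$ or by $1+\psi+\psi^2$.

    In the first case $q^2I - q^{-2}H \in N$, and rotating gives $q^2H - q^{-2}I \in \Span(1,Q,R^{-1})$.  Eliminating $H$, we find $(q^4-q^{-4})I \in \Span(1,Q,R,R^{-1})$, contrary to \eqref{basis}.  So the sum of the second cycle lies in $N$.  Being fixed by $\psi$, it is a multiple of the sum of the first:
    \[
        q^2I + q^{-6}HR + q^{-2}H = \kappa(q^{-8} + q^8Q + R),\qquad \kappa \in \kk.
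    \]
    Compose with $D$, using $DI = 0$ and $DH = DT_2Y_2 = \phi D$.  This gives $\phi\{10\} = \kappa(\delta+\{16\})$, so $\kappa = s^{-1}$ by \eqref{iddelta}.  In view of \eqref{slide}, we have proved \eqref{cubic}.
\end{proof}

Modulo $J$, relation \eqref{cubic} reads
\begin{equation} \label{HR}
    sH(R+q^4) \equiv q^{-2} + q^6R.
\end{equation}
This determines three eigenvalues of $H$:
\begin{equation} \label{tableH}
    \begin{array}{c|ccc}
        & L(2\omega_4) & L(\omega_3) & L(\omega_1) \\ \hline
        R & q^{-2} & -1 & -q^6 \\
        H & 1/s & -1 & [7]/s
    \end{array}
\end{equation}

\begin{cor} \label{test}
    If $f \equiv 0$ and $\Rot(f) = \pm f$, then $f = 0$.
\end{cor}

\begin{proof}
    Write $f = aQ+bI$.  Then $a+bH = \Rot(f) \equiv 0$, so $a=b=0$ by \eqref{tableH}.
\end{proof}

\begin{prop} \label{propskein}
    Relations \eqref{skein} and \eqref{square} hold.  Moreover, $TH = tT$, where $t = -1-\eta s$.
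\end{prop}

\begin{proof}
    By \eqref{idz}, the values of $z(1+H)$ in the three columns of \eqref{tableH} are $q^{-2}-q^2$, $0$, and $q^{-6}-q^6$.  These are the values of $R-R^{-1}$.  Both sides of \eqref{skein} are negated by $\Rot$, so Corollary~\ref{test} proves \eqref{skein}.

    Let $t$ be the eigenvalue of $H$ on the summand $V$.  On that summand \eqref{skein} says that $z(1+t-\phi) = q^{12}-q^{-12}$.  By \eqref{idz}, the right-hand side is $-z\eta([7]+s)$.  As $\phi = \eta[7]$, we get $1+t = -\eta s$.

    Now multiply \eqref{skein} by $sH$.  Expand $sHR$ by \eqref{HR}, and $sHR^{-1}$ by $q^{-4}R^{-1}$ times \eqref{HR}.  After substituting $R^{-1} \equiv R - z(1+H)$, we obtain
    \[
        sz(H+H^2) \equiv -(q^2-q^{-2}) + (q^6-q^{-6})R + q^{-6}z(1+H) - (q^4-q^{-4})sH.
    \]
    Multiplying by $s/z = -[3]/(q^2-q^{-2})$ gives
    \[
        s^2(H+H^2) \equiv [3] - [3](s^2-1)R + q^{-6}s(1+H) + [3]s^2H,
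    \]
    which is \eqref{square} modulo $J$.  The left-hand side of \eqref{square} is fixed by $\Rot$.  The right-hand side minus its rotation is
    \[
        -s(q^6-q^{-6})(1-Q+H-I) - [3](s^2-1)(R-R^{-1}),
    \]
    which is zero by \eqref{skein} and \eqref{idz}.  So Corollary~\ref{test} proves \eqref{square}.
\end{proof}

\section{The pentagon relation\label{sec:pentagon}}

In this section we prove the remaining relation \eqref{pent}.  Let $W \subseteq \Hom(V^{\otimes 2},V^{\otimes 3})$ be the span of the fifteen terms of $\St$, $\Sf$, and $\Sc$.  The operator $\Rot$ fixes $P$ and cyclically permutes the terms of each sum.  By \eqref{basis} and \eqref{skein}, the elements $1,Q,I,H,R$ span $A$, and so $Y_1A \subseteq W$.  Rotating, we see that $W$ contains every diagram with a \emph{fork}, by which we mean two cyclically adjacent endpoints joined to a common vertex by uncrossed edges.

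\begin{lem} \label{inspan}
    We have $P \in W$.
\end{lem}

\begin{proof}
    Consider the bilinear map
    \[
        B \colon A \times A \to \Hom(V^{\otimes 2},V^{\otimes 3})/W,\qquad B(f,g) = (f \otimes 1)Y_2\,g + W.
    \]
    Since $B(H,H) = P+W$, it is enough to show that $B=0$.

    Let $f$ and $g$ be diagrams.  If either is $1$ or $I$, then $(f \otimes 1)Y_2g$ has a fork.  If $f=Q$ it is a multiple of $C_1T$, and if $g=Q$ it is a multiple of $Y_1Q$.  So $B$ descends, in each variable, to the two-dimensional space $\bar A = A/(\kk 1 + J)$.  Let $e$ and $e'$ be the projections onto $L(\omega_1)$ and $L(2\omega_4)$.  By \eqref{basis} and \eqref{tableR}, each of
    \[
        \{e,e'\},\qquad \{e,R\},\qquad \{e,R^{-1}\},\qquad \{R,R^{-1}\}
    \]
    is a basis of $\bar A$.

    By Lemma~\ref{mult}\ref{multb}, we have $B(e,e) = B(e,e') = 0$, and so $B(e,-) = 0$.  By \eqref{slide}, $B(R^{\mp1},R^{\pm1})$ is represented by $R_2^{\pm1}Y_1$.  This diagram has a fork on its left, so $B(R^{\mp1},R^{\pm1}) = 0$.  The two middle bases now show that $B(-,R^{\pm1}) = 0$, and the last basis shows that $B=0$.
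\end{proof}

\begin{prop} \label{proppent}
    Relation \eqref{pent} holds.
\end{prop}

\begin{proof}
    By Lemma~\ref{inspan} and averaging over rotations, there are $\gamma_1,\gamma_2,\gamma_3 \in \kk$ with
    \begin{equation} \label{ansatz}
        P + \St + \Sf = \gamma_1\St + \gamma_2\Sf + \gamma_3(\Sf+\Sc).
    \end{equation}
    We compose with $T_1$.  Using $T_1Y_1 = \phi$, $T_1Y_2 = H$, $TH = tT$, \eqref{scalars}, and \eqref{slide}, we find, term by term,
    \begin{align*}
        T_1P &= tH^2, \\
        T_1\St &= tH + \phi I + H^2 + \phi H + tI, \\
        T_1\Sf &= \phi Q + H + 0 + I + \phi, \\
        T_1\Sc &= q^{-12}I + q^{12}HR^{-1} + \phi R + HR^{-1} + q^{12}H.
    \end{align*}
    Since $\phi = \eta[7]$, $t+1 = -\eta s$, and $q^{12}+1 = q^6\eta s$, equation \eqref{ansatz} becomes
    \begin{multline*}
        \eta(1+H)([7]-sH)
        \equiv \gamma_1H(H+\phi+t) + \gamma_2(H+\phi) \\
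        + \gamma_3\eta(1+R)([7]+q^6sHR^{-1}).
    \end{multline*}
    By \eqref{tableH}, the left-hand side and the $\gamma_3$ term vanish on both $L(\omega_3)$ and $L(\omega_1)$.  This leaves two homogeneous linear equations for $\gamma_1,\gamma_2$.  Their coefficients are rational functions, with values $(-3,6)$ and $(105/4,21/2)$ at $q=1$.  So the determinant is nonzero, and $\gamma_1=\gamma_2=0$.

    On $L(2\omega_4)$ the equation now reads $[3]([7]-1)/s = \gamma_3(1+q^{-2})([7]+q^8)$.  As $[7]-1 = [3]\{4\}$ and $[7]+q^8 = q[8]$, we get
    \[
        \gamma_3 = \frac{[3]^2\{4\}}{s[2][8]} = \frac{[3]^2}{[4]^2}.
    \]
    Since $[4]^2-[3]^2 = [7]$, equation \eqref{ansatz} is \eqref{pent}.
\end{proof}

\section{The full functor to the category of modules\label{sec:functor}}

In this section we show that $T,R^{\pm1},C,D$ generate all homomorphisms between tensor powers of $V$.  The argument is independent of Sections~\ref{sec:2point} and~\ref{sec:pentagon}.

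Call a homomorphism $V^{\otimes m} \to V^{\otimes n}$ \emph{diagrammatic} if it is a linear combination of diagrams.  We identify invariant vectors with homomorphisms from $\kk$, so the term also applies to them.  A \emph{diagrammatic summand} of $V^{\otimes n}$ is the image $M$ of a chosen diagrammatic idempotent $e$.

Let $\langle\ ,\ \rangle \colon V^{\otimes n} \otimes V^{\otimes n} \to \kk$ be given by $n$ nested caps, and let $C^{(n)} \in V^{\otimes n} \otimes V^{\otimes n}$ be given by $n$ nested cups.  Rotating $e$ by a half turn gives the diagrammatic idempotent $e^\vee$ with $\langle e^\vee x,y \rangle = \langle x,ey \rangle$.  Its image $M^\vee$ is dual to $M$ under $\langle\ ,\ \rangle$, and $(M \otimes N)^\vee = N^\vee \otimes M^\vee$.  If $M$ is simple, then the invariants of $M \otimes M^\vee$ form a line, spanned by the diagrammatic vector
\begin{equation} \label{coev}
    (e \otimes e^\vee)C^{(n)} = (e \otimes 1)C^{(n)} \ne 0.
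\end{equation}

\begin{lem} \label{cut}
    Let $M$ be a diagrammatic summand containing exactly one copy $L$ of $L(\lambda)$.  Suppose that the highest weights of all simple summands of $M$ are comparable with $\lambda$.  Then $L$ is a diagrammatic summand, with $L^\vee \subseteq M^\vee$.
\end{lem}

\begin{proof}
    The twist on $V^{\otimes n}$ is the diagrammatic map $\theta = q^{-24n}(R_1 \dotsm R_{n-1})^n$.  For dominant weights $\nu<\nu'$, we have $c(\nu')-c(\nu) = (\nu'-\nu,\nu'+\nu+2\rho) > 0$.  So $L$ is an eigenspace of $\theta$ on $M$.  It is therefore the image of an idempotent $p(\theta)e = e\,p(\theta)$, where $p$ is a polynomial and $e$ is the idempotent of $M$.  The half turn of this idempotent has image in $M^\vee$.
\end{proof}

Starting from $L_0 = \kk$, Lemmas~\ref{mult}\ref{multa} and~\ref{cut} give diagrammatic summands $L_k \cong L(\lambda_k)$ of $V^{\otimes k}$ with
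\[
    L_k \subseteq L_{k-1} \otimes V,\qquad L_k^\vee \subseteq V \otimes L_{k-1}^\vee,\qquad 1 \le k \le 4.
\]
Fix a highest weight vector $u_k \in L_k$ and a lowest weight vector $\bar u_k \in L_k^\vee$, with $u_0 = \bar u_0 = 1$.  They have weights $\lambda_k$ and $-\lambda_k$, and $\langle \bar u_k,u_k \rangle \ne 0$.  A \emph{monomial} is a tensor product of finitely many of these vectors, in any order and with repetitions allowed.

For any module, let $\pi$ be the projection onto the invariants along the other isotypic components.  It commutes with all homomorphisms.

\begin{prop} \label{average}
    If $y$ is a monomial, then $\pi(y)$ is diagrammatic.
\end{prop}

\begin{proof}
    By \ref{QR}, the braiding sends $x \otimes x'$ to a nonzero multiple of $x' \otimes x$ whenever $x$ and $x'$ are weight vectors such that $x$ is killed by all $E_i$ or $x'$ is killed by all $F_i$.  So any two adjacent factors of a monomial can be interchanged, up to a nonzero scalar, by a braiding or its inverse.  Both are diagrammatic.  We may therefore assume that $y = u \otimes \bar u$, where
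    \[
        u = u_1^{\otimes a_1} \otimes \dotsb \otimes u_4^{\otimes a_4},\qquad
        \bar u = \bar u_4^{\otimes b_4} \otimes \dotsb \otimes \bar u_1^{\otimes b_1}.
    \]
    The vector $u$ generates a simple module $L$ of highest weight $\lambda = \sum a_k\lambda_k$, and $\bar u$ generates a simple module $L'$ of lowest weight $-\sum b_k\lambda_k$.  Since $\pi(y) \in L \otimes L'$, we have $\pi(y) = 0$ unless these two weights sum to zero.  As the $\lambda_k$ are linearly independent, we may assume that $a_k=b_k$ for all $k$.

    Let $M = L_1^{\otimes a_1} \otimes \dotsb \otimes L_4^{\otimes a_4}$.  All its weights are at most $\lambda$, and $M_\lambda = \kk u$.  By Lemma~\ref{cut}, $L$ is a diagrammatic summand and $L^\vee \subseteq M^\vee$.  The weight $-\lambda$ occurs in $L^\vee$, and $(M^\vee)_{-\lambda} = \kk\bar u$, so $L^\vee = L'$.  Thus $\pi(y)$ is an invariant of $L \otimes L^\vee$, and is diagrammatic by \eqref{coev}.
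\end{proof}

Let $S_n \subseteq V^{\otimes n}$ be the span of the vectors $f(y)$, where $y$ is a monomial and $f$ is a diagrammatic map with target $V^{\otimes n}$.  These spaces are spanned by weight vectors, are mapped to one another by diagrammatic maps, and satisfy $S_m \otimes S_n \subseteq S_{m+n}$.  We will show that $S_1 = V$.

\begin{lem} \label{seeds}
    The space $S_1$ contains $V_{\mu_k}$ and $V_{-\mu_k}$ for $1 \le k \le 4$.
\end{lem}

\begin{proof}
    Write $u_k = \sum_\nu x_\nu$ with $x_\nu \in (L_{k-1})_\nu \otimes V$, and take $\nu$ maximal with $x_\nu \ne 0$.  The component of $E_iu_k = 0$ in $(L_{k-1})_{\nu+\alpha_i} \otimes V$ is $(E_i \otimes 1)x_\nu$.  So this vanishes for all $i$, and $\nu = \lambda_{k-1}$.  Thus $x_\nu = u_{k-1} \otimes v$ with $0 \ne v \in V_{\mu_k}$.  Applying $\langle\ ,\ \rangle \otimes 1_V$ to the monomial $\bar u_{k-1} \otimes u_k$ gives $\langle \bar u_{k-1},u_{k-1} \rangle v$, and so $v \in S_1$.

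    The same argument with the $F_i$ shows that $\bar u_k$ has a nonzero component in $V_{-\mu_k} \otimes \bar u_{k-1}$.  Now apply $1_V \otimes \langle\ ,\ \rangle$ to $\bar u_k \otimes u_{k-1}$.
\end{proof}

\begin{lem} \label{stable}
    Suppose $S_1$ contains $V_\mu$ and $V_{\mu'}$, where $\mu$ and $\mu'$ are short roots.  If $\mu+\mu' = \alpha_i$, then $E_iS_1 \subseteq S_1$.  If $\mu+\mu' = -\alpha_i$, then $F_iS_1 \subseteq S_1$.
\end{lem}

\begin{proof}
    Choose nonzero $w \in V_\mu$ and $w' \in V_{\mu'}$, and let $x \in S_1$ be a weight vector.  In the two cases, consider respectively the elements
    \[
        D_1R_2(w' \otimes x \otimes w) \qquad \text{and} \qquad D_2R_1(w \otimes x \otimes w')
    \]
    of $S_1$.  Since $D$ pairs only opposite weights, only the term $\Theta_{\alpha_i}$ of \ref{QR} contributes.  So these elements are nonzero scalars times
    \[
        D(w' \otimes F_iw)\,E_ix \qquad \text{and} \qquad D(E_iw \otimes w')\,F_ix.
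    \]
    By the representation theory of $U_q(\mathfrak{sl}_2)$, the map $V_\mu \to V_{-\mu'}$ given by $F_i$, respectively $E_i$, is injective or surjective.  Both spaces are lines, so it is bijective.  As $D$ is nondegenerate, the displayed coefficients are nonzero.
\end{proof}

\begin{prop} \label{everything}
    We have $S_n = V^{\otimes n}$ for all $n$.
\end{prop}

\begin{proof}
    It suffices to treat $n=1$.  Since $\mu_k-\mu_{k+1} = \alpha_{5-k}$, Lemmas~\ref{seeds} and~\ref{stable} show that $S_1$ is stable under $E_i$ and $F_i$ for $i=2,3,4$.

    To reach $i=1$, we use the trivalent vertex.  The monomial $u_1 \otimes \bar u_1$ generates the module $V^{\otimes 2}$: applying the $E_i$ to it produces $u_1 \otimes V$, and applying the $F_i$ to $u_1 \otimes V$ produces the rest.  So $T(u_1 \otimes \bar u_1)$ is a nonzero element of $S_1$ of weight zero.  Apply $E_2,E_3,E_4$ to it for as long as the result is nonzero.  We arrive at a nonzero $x \in S_1$ that is killed by these three operators.  Its weight $\mu$ is a nonnegative combination of $\alpha_2,\alpha_3,\alpha_4$, and satisfies $(\mu,\alpha_i) \ge 0$ for $i=2,3,4$.  By \eqref{roots}, $\mu$ is $0$ or $\mu_5$.  If $\mu=0$, then also $E_1x=0$, because $\alpha_1$ is not a weight of $V$.  This is impossible, as $x$ is not of highest weight.  Hence $V_{\mu_5} \subseteq S_1$.

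    Since $\mu_5-\mu_4 = -\alpha_1$, Lemmas~\ref{seeds} and~\ref{stable} now show that $S_1$ is stable under $F_1$.  Thus $S_1$ contains the highest weight vector $u_1$ and is stable under all the $F_i$.  So $S_1 = V$.
\end{proof}

\begin{theo}[{\cite[Th.~6.7]{SW22}}] \label{main}
    There is a full $\kk$-linear monoidal functor
    \[
        \bF_q \colon \Fcat_q \to \Mcat_q
    \]
    sending $\mathsf{X}$ to $V$, and sending the generating morphisms to the homomorphisms $T,R^{\pm1},C,D$ of Proposition~\ref{basic}.
\end{theo}

\begin{proof}
    The functor exists by Propositions~\ref{basic}, \ref{propcubic}, \ref{propskein}, and~\ref{proppent}.  Cups and caps give mutually inverse bijections between $\Hom(V^{\otimes m},V^{\otimes n})$ and the invariants of $V^{\otimes(n+m)}$, and these preserve diagrammatic elements.  So it remains to show that every invariant $x$ in a tensor power of $V$ is diagrammatic.  By Proposition~\ref{everything}, $x$ is a finite sum of vectors $f(y)$, with $f$ diagrammatic and $y$ a monomial.  Then $x = \pi(x)$ is the sum of the vectors $f(\pi(y))$, which are diagrammatic by Proposition~\ref{average}.
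\end{proof}

By the uniqueness in Proposition~\ref{basic}, the functor of \cite{SW22} is this one, for the choice of $T$ made there.  We finish with a consequence for the additive Karoubi envelope $\Kar$.

\begin{cor} \label{karoubi}
    The functor $\Kar(\bF_q) \colon \Kar(\Fcat_q) \to \Mcat_q$ is full, and $\bF_q$ induces an equivalence $\Kar(\Fcat_q/\ker\bF_q) \simeq \Mcat_q$.
\end{cor}

\begin{proof}
    By \eqref{lambdas} and \eqref{tableR}, each fundamental module is one of $L_1,L_2,L_3$ or is a summand of $V^{\otimes 2}$.  Tensoring highest weight vectors, we see that every simple module is a summand of a tensor power of $V$.  Both claims now follow from Theorem~\ref{main} and semisimplicity.
\end{proof}

\begin{rem}
    In \cite[Th.~6.8]{SW22}, this consequence of the main theorem is stated as essential surjectivity of $\Kar(\bF_q)$ itself.  That form follows from Corollary~\ref{karoubi} once idempotents are lifted modulo $\ker\bF_q$, which is automatic if the endomorphism algebras of $\Fcat_q$ are finite dimensional.  We do not address this lifting, nor the question, left open in \cite{SW22}, of whether $\ker\bF_q$ is zero.
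\end{rem}

\begin{thebibliography}{BERT21}

\bibitem[BER26]{BER26}
E.~Bodish, B.~Elias, and D.~E.~V. Rose.
\newblock Type $B$ webs.
\newblock 2026. arXiv:2607.13252.

\bibitem[BERT21]{BERT21}
E.~Bodish, B.~Elias, D.~E.~V. Rose, and L.~Tatham.
\newblock Type $C$ webs.
\newblock 2021. arXiv:2103.14997.

\bibitem[BK01]{BK01}
B.~Bakalov and A.~Kirillov, Jr.
\newblock \emph{Lectures on tensor categories and modular functors}.
\newblock University Lecture Series 21. American Mathematical Society, 2001.

\bibitem[CKM14]{CKM14}
S.~Cautis, J.~Kamnitzer, and S.~Morrison.
\newblock Webs and quantum skew Howe duality.
\newblock \emph{Math. Ann.}, 360:351--390, 2014.

\bibitem[Cvi08]{Cvi08}
P.~Cvitanovi\'c.
\newblock \emph{Group theory: Birdtracks, Lie's, and exceptional groups}.
\newblock Princeton University Press, 2008.

\bibitem[GSZ21]{GSZ21}
R.~Gandhi, A.~Savage, and K.~Zainoulline.
\newblock Diagrammatics for $F_4$.
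\newblock 2021. arXiv:2107.12464.

\bibitem[Jan96]{Jan96}
J.~C. Jantzen.
\newblock \emph{Lectures on quantum groups}.
\newblock Graduate Studies in Mathematics 6. American Mathematical Society, 1996.

\bibitem[Kup96]{Kup96}
G.~Kuperberg.
\newblock Spiders for rank $2$ Lie algebras.
\newblock \emph{Comm. Math. Phys.}, 180:109--151, 1996.

\bibitem[LR97]{LR97}
R.~Leduc and A.~Ram.
\newblock A ribbon Hopf algebra approach to the irreducible representations of centralizer algebras: the Brauer, Birman--Wenzl, and type $A$ Iwahori--Hecke algebras.
\newblock \emph{Adv. Math.}, 125:1--94, 1997.

\bibitem[Lus10]{Lus10}
G.~Lusztig.
\newblock \emph{Introduction to quantum groups}.
\newblock Modern Birkh\"auser Classics. Birkh\"auser/Springer, 2010.

\bibitem[MST24]{MST24}
K.~Morrison, N.~Snyder, and D.~P. Thurston.
\newblock Towards the quantum exceptional series.
\newblock 2024. arXiv:2402.03637.

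\bibitem[MW16]{MW16}
L.~Martirosyan and H.~Wenzl.
\newblock Affine $G_2$ centralizer algebras.
\newblock 2016. arXiv:1609.08440.

\bibitem[PRV67]{PRV67}
K.~R. Parthasarathy, R.~Ranga~Rao, and V.~S. Varadarajan.
\newblock Representations of complex semi-simple Lie groups and Lie algebras.
\newblock \emph{Ann. of Math. (2)}, 85:383--429, 1967.

\bibitem[Res88]{Res88}
N.~Yu. Reshetikhin.
\newblock Quantized universal enveloping algebras, the Yang--Baxter equation and invariants of links, I and II.
\newblock LOMI preprints E-4-87 and E-17-87, 1988.

\bibitem[RTF90]{RTF90}
N.~Yu. Reshetikhin, L.~A. Takhtadzhyan, and L.~D. Faddeev.
\newblock Quantization of Lie groups and Lie algebras.
\newblock \emph{Leningrad Math. J.}, 1:193--225, 1990.

\bibitem[Sel11]{Sel11}
P.~Selinger.
\newblock A survey of graphical languages for monoidal categories.
\newblock In \emph{New structures for physics}, Lecture Notes in Physics 813, pages 289--355. Springer, 2011.

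\bibitem[SW22]{SW22}
A.~Savage and B.~W. Westbury.
\newblock Quantum diagrammatics for $F_4$.
\newblock 2022. arXiv:2204.11976.

\bibitem[Wen03]{Wen03}
H.~Wenzl.
\newblock On tensor categories of Lie type $E_N$, $N \ne 9$.
\newblock \emph{Adv. Math.}, 177:66--104, 2003.

\end{thebibliography}

\end{document}
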